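\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\pp}{\mathfrak p}

\title{Ordering pure surface braids one string at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gonz\'alez-Meneses' theorem that the pure braid
groups of a compact orientable surface other than the sphere are
bi-orderable. It is a direct induction on the number of strings. We also
shorten the proof that generalized torsion appears when the surface is
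non-orientable.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: Surface braid group - Bi-order - Magnus expansion.}
\footnotetext{{\em Mathematics Subject Classification:} Primary: 20F36.
Secondary: 20F60.}}

\section{Introduction}

The pure braid groups of the disc can be bi-ordered by adding one string at
a time. Our aim is to show that the same induction works on every compact
orientable surface except the sphere. Each new string contributes the free
fundamental group of a punctured surface, and one only has to list its
generators in the right order: first those coming from the surface, then
those going around the punctures.

This section fixes the notation, reviews the earlier proofs and states the
theorems. Orientable surfaces are the subject of Section~2, and
non-orientable ones of Section~3.

\subsection{Surface braids}

Throughout, $M$ is a compact connected surface, possibly with boundary. Let
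$C_n(M)$ be the space of $n$-tuples of distinct interior points of $M$, with
base point $(P_1,\ldots,P_n)$. The {\em pure braid group} is
$PB_n(M)=\pi_1(C_n(M))$, and the coordinates of a loop in $C_n(M)$ are its
{\em strings}. In particular $PB_1(M)=\pi_1(M)$. We write
$M_n=M\setminus\{P_1,\ldots,P_n\}$.

The only result on braid groups that we quote is the Fadell--Neuwirth
sequence (\cite{FN}, see also \cite[Chapter~1]{Bi}). If $M$ is neither the
sphere nor the projective plane and $n\geq 1$, then
\begin{equation}\label{FN}
 1\longrightarrow \pi_1(M_n,P_{n+1})\longrightarrow PB_{n+1}(M)
 \longrightarrow PB_n(M)\longrightarrow 1
\end{equation}
is exact. Here a loop $\gamma$ in $M_n$ is identified with the braid
$(P_1,\ldots,P_n,\gamma)$, and the surjection forgets the last string.

\subsection{Positive cones}

A {\em positive cone} in a group $G$ is a subset $\pp$, closed under
products, such that $G$ is the disjoint union of $\pp$, $\{1\}$ and
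$\pp^{-1}$. The group is {\em bi-orderable} if it has a positive cone which
is invariant under conjugation. The rule $g<h\Leftrightarrow hg^{-1}\in\pp$
then gives a total order compatible with multiplication on both sides. The
next fact is standard.

\begin{proposition}\label{ext}
Let $F$ be a normal subgroup of $G$. If $G/F$ is bi-orderable, and $F$ has a
positive cone $\pp$ invariant under conjugation by $G$, then $G$ is
bi-orderable.
\end{proposition}

\begin{proof}
The union of $\pp$ with the preimage of a conjugation-invariant positive
cone of $G/F$ is a conjugation-invariant positive cone of $G$.
\end{proof}

A group has {\em generalized torsion} if some non-empty product of
conjugates of an element $g\neq1$ is trivial. Such a group is not
bi-orderable, since the product would lie in whichever of $\pp$ and
$\pp^{-1}$ contains $g$.

\subsection{Orders on pure braid groups}

For the disc, bi-orderability is due to Rolfsen and Zhu \cite{RZ}. Kim and
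Rolfsen \cite{KR} obtained it by induction from (\ref{FN}), using that
conjugation acts trivially on the homology of the kernel. In positive genus
this action is not trivial in general. Rolfsen and Wiest \cite{RW} used the
same induction on other surfaces, to get orders invariant on one side.

We know of two routes to bi-orderability in positive genus. The original
one, by Gonz\'alez-Meneses \cite{GM}, passes through the kernel of
$PB_n(M)\to\pi_1(M)^n$. It relies on the decomposition of this kernel as an
iterated semidirect product of free groups of infinite rank, and on formulas
for the conjugation action on their generators, both from \cite{GMP}. The
other route proves the stronger property of residual torsion-free
nilpotence. Bellingeri, Gervais and Guaschi \cite{BGG} do so for surfaces
with boundary, through embeddings in Torelli groups and a theorem of Hain.
Bardakov and Bellingeri \cite{BB} deduce the closed case by computing a
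splitting from a presentation of $PB_n(M)$.

We reprove the two theorems of \cite{GM}, in the generality of its published
version, with none of these tools.

\begin{theorem}\label{ori}
If $M$ is orientable and is not the sphere, then $PB_n(M)$ is bi-orderable
for all $n\geq1$.
\end{theorem}

\begin{theorem}\label{non}
If $M$ is non-orientable and $n\geq 2$, then some non-trivial element of
$PB_n(M)$ is conjugate to its inverse. Hence $PB_n(M)$ has generalized
torsion and is not bi-orderable.
\end{theorem}

The sphere, tacitly left out in \cite{GM}, is a true exception. The group
$PB_n(S^2)$ is trivial for $n\leq2$. For $n\geq3$, normalizing three points
by a M\"obius transformation shows that $PSL_2(\CC)$ is a direct factor of
$C_n(S^2)$, so $PB_n(S^2)$ has an element of order two.

The ingredients of our proof are known separately. The action in (\ref{FN})
is unitriangular on homology (Lemma~\ref{push}), as one can also read off
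from the relations listed in \cite{BB}. Triangular automorphisms preserve a
bi-order of a free group (Lemma~\ref{magnus}): this is due to Perron and
Rolfsen \cite{PR} in finite rank and to Cai, Clay and Rolfsen
\cite[Section~3]{CCR} in any rank, with earlier special cases in
\cite{KR,GM,RW}. Our contribution is the observation that these two facts
suffice, so that the induction of \cite{KR} goes through in every genus.
Both are proved below, as is the case $n=1$.

\section{Orientable surfaces}

In Subsection~\ref{free} we order free groups and deduce the case $n=1$ of
Theorem~\ref{ori}. The inductive step is in Subsection~\ref{final}.

\subsection{Free groups and surface groups}\label{free}

Let $F$ be a free group with a totally ordered basis $S$, possibly infinite.
Write $[w]$ for the class of $w\in F$ in $H_1(F)=F/[F,F]$.

\begin{definition}
An automorphism $\varphi$ of $F$ is {\em triangular} if there is a strictly
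increasing map $s\mapsto s'$ from $S$ to $S$ such that, for all $s\in S$,
$$
 [\varphi(s)]=[s']+\big(\text{an integer combination of the $[u]$ with
 $u\in S$, $u>s'$}\big).
$$
\end{definition}

\begin{lemma}\label{magnus}
There is a positive cone $\pp\subset F$ such that $\varphi(\pp)=\pp$ for
every triangular automorphism $\varphi$. In particular, $\pp$ is invariant
under inner automorphisms.
\end{lemma}

\begin{proof}
Consider the ring of integer power series in non-commuting variables $X_s$,
$s\in S$, with finitely many terms in each degree. Order the monomials by
degree, and lexicographically within each degree. Every non-zero series has
a first term, and the first term of a product is the product of the first
terms.

The {\em Magnus expansion} \cite{MKS} is the multiplicative homomorphism
$\mu$ on $F$ given by $\mu(s)=1+X_s$. It is injective: if
$w=s_1^{e_1}\cdots s_k^{e_k}$ with $s_i\neq s_{i+1}$ and $e_i\neq0$, then
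$X_{s_1}\cdots X_{s_k}$ has coefficient $e_1\cdots e_k$ in $\mu(w)$. Let
$\pp$ consist of the $w\neq1$ such that the first term of $\mu(w)-1$ has
positive coefficient. This is a positive cone, because for series $f,g$
without constant term one has
$$
 (1+f)(1+g)-1=f+g+fg,\qquad (1+f)^{-1}-1=-f+f^2-\cdots,
$$
and the products on the right do not contribute to the lowest degree.

Let $\varphi$ be triangular. The substitution
$X_s\mapsto\mu(\varphi(s))-1$ defines a ring endomorphism $\Phi$ with
$\Phi\circ\mu=\mu\circ\varphi$. The coefficient of $X_u$ in $\mu(w)$ is the
exponent sum of $u$ in $w$, so the first term of $\Phi(X_s)$ is $X_{s'}$.
Therefore, for a monomial $m=X_{s_1}\cdots X_{s_d}$, the first term of
$\Phi(m)$ is $m'=X_{s_1'}\cdots X_{s_d'}$. As $m\mapsto m'$ is strictly
increasing, $\Phi$ preserves the first coefficient of every non-zero series.
Thus $\varphi(w)\in\pp$ if and only if $w\in\pp$.
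\end{proof}

The following result goes back to Baumslag \cite{Ba}. Our proof is a variant
of an argument in \cite{RW}, with quotient $\ZZ$ in place of $\ZZ^2$.

\begin{corollary}\label{base}
If $M$ is orientable, then $\pi_1(M)$ is bi-orderable.
\end{corollary}

\begin{proof}
By Lemma~\ref{magnus} we may assume that $\pi_1(M)$ is not free, so $M$ is
closed of genus $g\geq1$. Rewriting the usual relation $[a,b^{-1}]\,w=1$
gives
$$
 \pi_1(M)=\langle\, a,b,x_1,\ldots,x_{2g-2}\mid aba^{-1}=bw\,\rangle,
 \qquad w=[x_1,x_2]\cdots[x_{2g-3},x_{2g-2}].
$$
Let $F$ be free on $b$ and on symbols $x_{i,k}$, for $1\leq i\leq 2g-2$ and
$k\in\ZZ$. Identify $x_i$ with $x_{i,0}$, and define an automorphism $\tau$
of $F$ by $\tau(b)=bw$ and $\tau(x_{i,k})=x_{i,k+1}$. Eliminating the
generators $x_{i,k}=a^kx_ia^{-k}$, $k\neq0$, from the presentation of
$F\rtimes_\tau\langle a\rangle$ leaves the presentation above. Hence
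$\pi_1(M)\cong F\rtimes_\tau\ZZ$.

Put $b$ first and order the $x_{i,k}$ lexicographically in $(i,k)$. Since
$[w]=0$, the automorphism $\tau$ is triangular. The cone of
Lemma~\ref{magnus} is then invariant under conjugation by $F$ and by $a$,
and Proposition~\ref{ext} applies.
\end{proof}

\subsection{Adding a string}\label{final}

Let $M$ be orientable and not the sphere, and let $n\geq1$. The group
$F=\pi_1(M_n,P_{n+1})$ is free, with a standard basis which we order as
$$
 y_1<\cdots<y_r<z_1<\cdots<z_l .
$$
Here the $y_i$ give a basis of $H_1(M)$, and $z_j$ is freely homotopic to a
small circle around $P_j$. One has $l=n-1$ if $M$ is closed, and $l=n$
otherwise. The kernel of $H_1(F)=H_1(M_n)\to H_1(M)$ is thus spanned by the
$[z_j]$.

\begin{lemma}\label{push}
Conjugation by any $\beta\in PB_{n+1}(M)$ is a triangular automorphism
of $F$.
\end{lemma}

\begin{proof}
Represent $\beta$ by smooth strings $\beta_1,\ldots,\beta_{n+1}$. By the
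isotopy extension theorem \cite[Chapter~8]{Hi}, there is an isotopy of
diffeomorphisms $h_t$ of $M$ with $h_0=\mathrm{id}$ and
$h_t(P_i)=\beta_i(t)$ for all $i$. Put $h=h_1$. For a loop $\gamma$ in $M_n$
based at $P_{n+1}$, the square
$$
 [0,1]^2\to C_{n+1}(M),\qquad
 (s,t)\mapsto\big(h_t(P_1),\ldots,h_t(P_n),\,h_t(\gamma(s))\big)
$$
has bottom side $\gamma$, top side $h\circ\gamma$, and both vertical sides
equal to $\beta$. So $\beta^{-1}\gamma\beta=h_*(\gamma)$.

Being isotopic to the identity, $h$ preserves the orientation of $M$ and
acts trivially on $H_1(M)$. As $h$ fixes $P_j$, the first property gives
$h_*[z_j]=[z_j]$. The second shows that $h_*[y_i]-[y_i]$ vanishes in
$H_1(M)$, so it is a combination of the $[z_j]$. These come after $y_i$ in
our order, hence $h_*$ is triangular, with $s'=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ori}]
The case $n=1$ is Corollary~\ref{base}. Assume that $PB_n(M)$ is
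bi-orderable. By Lemmas~\ref{magnus} and~\ref{push}, the kernel $F$ in
(\ref{FN}) has a positive cone invariant under conjugation by $PB_{n+1}(M)$.
By Proposition~\ref{ext}, $PB_{n+1}(M)$ is bi-orderable.
\end{proof}

\begin{remark}
The order is explicit. To find the sign of a non-trivial pure braid, take
the least $k$ such that its first $k$ strings form a non-trivial braid. If
$k=1$, use the order of $\pi_1(M)$. If $k>1$, that braid lies in
$\pi_1(M_{k-1})$, and the sign is that of the first non-constant term of its
Magnus expansion.
\end{remark}

\section{Non-orientable surfaces}

As in \cite{GM}, the idea is to reverse a twist by carrying it around a
M\"obius strip. If only two strings are moved, the required relation is the
boundary of a single square.

Let $M$ be non-orientable. Identify a thin neighbourhood of a one-sided
simple closed curve in the interior of $M$ with
$$
 N=\{z\in\CC:\ |\mathrm{Im}\,z|<2\}\big/(z\sim\bar z+4),
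$$
and write $\langle z\rangle$ for the class of $z$. Take
$P_1=\langle0\rangle$, $P_2=\langle1\rangle$, and $P_3,\ldots,P_n$ outside
$N$. The unit disc embeds in $N$; call its image $D$. Let $T\in PB_n(M)$ be
the braid in which $P_2$ runs once around $\partial D$, as
$\langle e^{2\pi it}\rangle$, while the other points stay still.

\begin{lemma}\label{nontrivial}
One has $T\neq1$.
\end{lemma}

\begin{proof}
By forgetting strings we may assume that $n=2$. The universal cover of the
interior of $M$ is a plane or a sphere. Lift $D$ to a disc $\widetilde D$ in
it, and $T$ to a loop $(u,v(t))$, where $u$ is an interior point of
$\widetilde D$ and $v(t)$ runs once around $\partial\widetilde D$. If $T=1$,
this loop can be contracted through pairs $(u,v)$ whose two points have
different images in $M$.

In the plane this is impossible, since $v(t)-u$ has winding number $\pm1$
around the origin. In the sphere, $M$ is the projective plane and all these
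pairs satisfy $v\neq\pm u$. The Gram--Schmidt process maps them to the space
$SO(3)$ of orthonormal $2$-frames in $\RR^3$. As $\widetilde D$ contains $u$
but not $-u$, our loop is sent, up to homotopy, to one full rotation about
the axis of $u$. This is the non-trivial element of $\pi_1(SO(3))=\ZZ/2$,
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{non}]
Consider the square
$$
 K:[0,1]^2\to C_n(M),\qquad
 K(s,t)=\big(\langle 4s\rangle,\ \langle 4s+e^{2\pi it}\rangle,\
 P_3,\ldots,P_n\big).
$$
Its first two coordinates are distinct, since distinct equivalent points of
the strip are at distance at least $4$. The sides $t=0$ and $t=1$ are the
same loop $\Gamma\in PB_n(M)$. The side $s=0$ is $T$, and the side $s=1$ is
$T^{-1}$, because $4+e^{2\pi it}\sim e^{-2\pi it}$. Hence
$\Gamma^{-1}T\,\Gamma=T^{-1}$, that is, $T\,(\Gamma^{-1}T\,\Gamma)=1$. By
Lemma~\ref{nontrivial}, this is generalized torsion.
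\end{proof}

\begin{thebibliography}{GMP}

\bibitem[BB]{BB} V. G. Bardakov and P. Bellingeri, On residual properties of
pure braid groups of closed surfaces, {\em Comm. Algebra} {\bf 37} (2009);
arXiv:0705.4201.

\bibitem[Ba]{Ba} G. Baumslag, On generalised free products, {\em Math. Z.}
{\bf 78} (1962), 423--438.

\bibitem[BGG]{BGG} P. Bellingeri, S. Gervais and J. Guaschi, Lower central
series for surface braid groups, arXiv:math/0512155.

\bibitem[Bi]{Bi} J. S. Birman, {\em Braids, links, and mapping class
groups}, Ann. of Math. Studies {\bf 82}, Princeton University Press, 1974.

\bibitem[CCR]{CCR} T. W. Cai, A. Clay and D. Rolfsen, Ordered bases,
order-preserving automorphisms and bi-orderable link groups,
arXiv:2406.18876.

\bibitem[FN]{FN} E. Fadell and L. Neuwirth, Configuration spaces,
{\em Math. Scand.} {\bf 10} (1962), 111--118.

\bibitem[GM]{GM} J. Gonz\'alez-Meneses, Ordering pure braid groups on closed
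surfaces, arXiv:math/0006155. Published as: Ordering pure braid groups on
compact, connected surfaces, {\em Pacific J. Math.} {\bf 203} (2002),
369--378.

\bibitem[GMP]{GMP} J. Gonz\'alez-Meneses and L. Paris, Vassiliev invariants
for braids on surfaces, {\em Trans. Amer. Math. Soc.} {\bf 356} (2004),
219--243.

\bibitem[Hi]{Hi} M. W. Hirsch, {\em Differential topology}, Graduate Texts
in Math. {\bf 33}, Springer, 1976.

\bibitem[KR]{KR} D. M. Kim and D. Rolfsen, An ordering for groups of pure
braids and fibre-type hyperplane arrangements, {\em Canad. J. Math.}
{\bf 55} (2003), 822--838.

\bibitem[MKS]{MKS} W. Magnus, A. Karrass and D. Solitar, {\em Combinatorial
group theory}, Interscience, 1966.

\bibitem[PR]{PR} B. Perron and D. Rolfsen, On orderability of fibred knot
groups, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 135} (2003), 147--153.

\bibitem[RW]{RW} D. Rolfsen and B. Wiest, Free group automorphisms,
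invariant orderings and topological applications, {\em Algebr. Geom. Topol.}
{\bf 1} (2001), 311--319.

\bibitem[RZ]{RZ} D. Rolfsen and J. Zhu, Braids, orderings and zero divisors,
{\em J. Knot Theory Ramifications} {\bf 7} (1998), 837--841.

\end{thebibliography}

\end{document}
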